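\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\code}{\operatorname{code}}

\title{Shaving almost two logarithms from the longest common increasing subsequence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duraj gave the first $o(n^2)$-time algorithm for the Longest Common Increasing Subsequence problem (LCIS) by bounding the number of \emph{significant pairs} of symbols. He conjectured that time $n^2(\log\log n)^{\Oh(1)}/\log n$ is possible, while the best bound so far has been $\Oh(n^2(\log\log n)^2/\log^{2/3}n)$. We prove the conjectured bound and go almost a full logarithm beyond it, with a deterministic word-RAM algorithm working in $\Oh(n^2\log\log\log n/\log^2 n)$ time. We also show that the maximal number of significant pairs is $\Theta(n^2/\log n)$. The algorithm rests on a stronger form of this count: the level curves of the dynamic programming tables have short encodings, which can be processed without unpacking them.
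\end{abstract}

\section{Introduction}

In the Longest Common Increasing Subsequence problem (LCIS) we are given two integer sequences $A$ and $B$ of length $n$, and we look for a longest strictly increasing sequence which is a subsequence of both. Without the monotonicity requirement this is the Longest Common Subsequence problem (LCS). With weak monotonicity it is known as LCWIS.

For LCS, the quadratic dynamic program \cite{WF74} can be accelerated by tabulation, or the ``Four Russians trick''. On the word RAM, the method of Masek and Paterson \cite{MP80} takes $\Oh(n^2/\log^2n)$ time for constant alphabets. For general alphabets, Bille and Farach-Colton \cite{BF08} obtained $\Oh(n^2(\log\log n)^2/\log^2n)$, and Grabowski \cite{Gra16} improved this to $\Oh(n^2\log\log n/\log^2n)$.

LCIS also has quadratic algorithms \cite{YHC05,ZWWW16}. Duraj, K\"unnemann and Polak \cite{DKP19} showed that an $\Oh(n^{2-\varepsilon})$-time algorithm would carry over to Orthogonal Vectors, and would refute the Strong Exponential Time Hypothesis as well as some weaker hypotheses. Refutations of the Exponential Time Hypothesis have recently been announced (see \cite{MIT26}), but we know of no strongly sub-quadratic algorithm for LCIS. Even logarithmic savings have been harder to obtain than for LCS. The first is due to Duraj \cite{Dur20}, who reached $\Oh(n^2(\log\log n)^2/\log^{1/6}n)$ by proving that only $\Oh(n^2/\log^{1/3}n)$ matching pairs of symbols are \emph{significant}. He also constructed sequences with $\Omega(n^2/\log n)$ significant pairs, and conjectured that LCIS can be solved in $n^2(\log\log n)^{\Oh(1)}/\log n$ time. Agrawal and Gawrychowski \cite{AG20} used tabulation to get $\Oh(n^2\log\log n/\sqrt{\log n})$ for both LCIS and LCWIS, and mentioned $\Oh(n^2/\log n)$ as a natural target. Agrawal's thesis \cite{Agr21} improves the bound for LCIS to $\Oh(n^2(\log\log n)^2/\log^{2/3}n)$, which is the best that we are aware of.

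This paper solves LCIS in $\Oh(n^2\log\log\log n/\log^2n)$ time. This is below the conjectured bound, and also below Grabowski's bound for LCS over general alphabets. Along the way we close the gap for significant pairs, showing that Duraj's construction is optimal up to a constant factor.

Several ingredients come from earlier work. Our staircases are local versions of the queues in \cite{Dur20}. That paper also has the ideas of separating frequent symbols from infrequent ones, and of counting over all dyadic scales the distinct symbols that a subsequence needs. The tables $f_w$ below, and the cutting of the alphabet into intervals, appear in \cite{AG20}. Renaming symbols inside superblocks is due to \cite{BF08}, and lookup tables that depend on a piece of the input are used in \cite{Gra16}. What we add is a sharp counting argument, a renaming of the \emph{values} of the dynamic program, and a recursion over the alphabet which works on compressed staircases.

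\section{Basic notions and paper outline}

We use the word RAM with $\Theta(\log n)$-bit words, and all logarithms are binary. We assume that $|A|=|B|=n$ is a sufficiently large power of two and that all symbols belong to $\{1,\ldots,2n\}$. To achieve this, append symbols that match nothing and replace all symbols by their ranks, in $\Oh(n\log n)$ time.

Positions in $A$ are called \emph{rows} and positions in $B$ are called \emph{columns}. A \emph{point} $(x,y)$ consists of a row and a column, and $(x',y')\le(x,y)$ means that $x'\le x$ and $y'\le y$. The maximum of an empty set is $0$.

\begin{definition}[Common increasing subsequence]
A point $(x,y)$ is a \emph{matching pair}, or a \emph{$\sigma$-pair}, if $A[x]=B[y]=\sigma$. For matching pairs we write $(x',y')\prec(x,y)$ if $x'<x$, $y'<y$ and $A[x']<A[x]$. A common increasing subsequence is a \emph{chain} in the order $\prec$. By $\ell(x,y)$ we denote the greatest length of a chain ending with $(x,y)$. If $(x,y)$ is not a matching pair, then $\ell(x,y)=0$.
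\end{definition}

\begin{definition}
For $0\le x,y\le n$ and $w\ge0$, let
\[ f_w(x,y)=\max\{\ell(x',y') : (x',y')\le(x,y),\ A[x']\le w\}. \]
This is the length of the LCIS of $A[1..x]$ and $B[1..y]$ when only symbols up to $w$ are allowed. Our goal is to find $f_{2n}(n,n)$.
\end{definition}

\begin{remark}\label{rem:basic}
The value $f_w(x,y)$ is nondecreasing in $w$, $x$ and $y$. Increasing one of these by $1$ increases it by at most $1$, as one sees by deleting the last pair of a chain. For a $\sigma$-pair $(x,y)$ we have
\[ \ell(x,y)=f_\sigma(x,y)=f_{\sigma-1}(x,y)+1, \]
because a chain of smaller symbols uses neither row $x$ nor column $y$, and so can be extended by $(x,y)$.
\end{remark}

\begin{definition}[Significant pair, \cite{Dur20}]
A $\sigma$-pair $(x,y)$ is \emph{significant} if every other $\sigma$-pair $(x',y')\le(x,y)$ has $\ell(x',y')<\ell(x,y)$.
\end{definition}

Our main results are the following two theorems.

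\begin{theorem}\label{thm:count}
Any two sequences of length at most $n$ have $\Oh(n^2/\log n)$ significant pairs.
\end{theorem}

This is tight: Appendix B of the arXiv version of \cite{Dur20} gives, for every $k$, two sequences of length $\Theta(k2^k)$ with at least $k4^k$ significant pairs.

\begin{theorem}\label{thm:algo}
There is a deterministic algorithm which finds the length of the LCIS of two sequences of length at most $n$ in
\[ \Oh\left(\frac{n^2\log\log\log n}{\log^2n}\right) \]
time.
\end{theorem}

Section \ref{sec:count} proves Theorem \ref{thm:count}, together with the stronger count needed by the algorithm. Section \ref{sec:algo} proves Theorem \ref{thm:algo}. In Appendix \ref{app:weak} we show that a small part of the algorithm solves LCWIS in $\Oh(n^2(\log\log n)^2/\log^2n)$ time.

\section{Counting significant pairs}\label{sec:count}

\subsection{The idea}

Cut the set of points into $L\times L$ squares. If the rows and the columns of a square have only $c$ symbols in common, then a chain has at most $c$ pairs inside it. The values of $f_w$ in the square are then within $c$ of those on its border, which leaves room for only $\Oh(Lc)$ significant pairs.

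For a given $L$ we may well have $c\approx L$, but this cannot happen at many scales. A symbol with $m$ occurrences is absent from most squares when $L$ is much smaller than $n/m$. When $L$ is much larger, it occurs many times in a square but is counted only once. So each symbol contributes mainly to one of the $\log n$ dyadic scales, and at some scale the average $c$ is $\Oh(L/\log n)$.

\subsection{Rectangles with few common symbols}

For a rectangle $Q=(x_0,x_1]\times(y_0,y_1]$, let $c(Q)$ be the number of distinct symbols occurring both in $A[x_0+1..x_1]$ and in $B[y_0+1..y_1]$. For $(x,y)\in Q$ we define the \emph{border value}
\[ f_w^Q(x,y)=\max\{f_w(x,y_0),\,f_w(x_0,y)\}. \]

\begin{lemma}\label{lem:border}
At every point of $Q$ we have $f_w^Q\le f_w\le f_w^Q+c(Q)$.
\end{lemma}
\begin{proof}
The first inequality is monotonicity. For the second, take a chain realizing $f_w(x,y)$. Its pairs in $Q$ form a suffix and have distinct symbols, so there are at most $c(Q)$ of them. The rest of the chain is empty, or it ends in a row at most $x_0$ or in a column at most $y_0$. Its length is therefore at most $f_w^Q(x,y)$.
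\end{proof}

\begin{lemma}\label{lem:scale}
Let $r,s\le n^{1/4}$ be powers of two. There is a power of two $L$, with $s\le L\le n/r$, such that the partition $\mathcal P$ of $(0,n]^2$ into rectangles of $L$ rows and $rL$ columns satisfies
\[ L\sum_{Q\in\mathcal P}c(Q)\le\frac{4(4+\log r)\,n^2}{r\log n}. \]
\end{lemma}
\begin{proof}
Consider a symbol with $m\ge1$ occurrences in $A$ and $B$ together. It is counted in at most $\min\{m,n/L\}\cdot\min\{m,n/(rL)\}$ rectangles, so its contribution to the left-hand side is at most
\[ \min\left\{m^2L,\ \frac{mn}{r},\ \frac{n^2}{rL}\right\}. \]
We sum this over all powers of two $L$. For $L\le n/(rm)$ the first bound gives a geometric series with sum at most $2mn/r$. For $L\ge n/m$ the third bound does the same. At most $\log r$ values of $L$ remain, and for those we use the second bound. The symbol thus contributes at most $(4+\log r)mn/r$, and all symbols together at most $2(4+\log r)n^2/r$. There are at least $\frac12\log n$ admissible values of $L$, so one of them satisfies the statement.
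\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $L$ and $\mathcal P$ from Lemma \ref{lem:scale} with $r=s=1$. Let $(x,y)$ be a significant $\sigma$-pair in a square $Q=(x_0,x_1]\times(y_0,y_1]$ of $\mathcal P$. By Lemma \ref{lem:border}, one of the numbers
\[ \ell(x,y)-f_{\sigma}(x,y_0),\qquad \ell(x,y)-f_{\sigma}(x_0,y) \]
lies between $0$ and $c(Q)$. We charge the pair to row $x$ in the first case and to column $y$ in the second. The significant pairs in one row or column have the same symbol and distinct values of $\ell$, so each row and each column of $Q$ is charged at most $c(Q)+1$ times. If $c(Q)=0$, there are no matching pairs in $Q$ at all. Hence $Q$ contains at most $4Lc(Q)$ significant pairs, and the total is at most $64n^2/\log n$.
\end{proof}

\subsection{Staircases}

The algorithm needs more than a count, since it can afford only a constant number of bits per stored point. We now show that consecutive points on a level curve of $f_w$ are usually close to each other.

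Fix a power of two $s\le n^{1/4}$ and partition $(0,n]^2$ into $s\times s$ squares, called \emph{blocks}. A \emph{grid} is a product of a set of rows and a set of columns.

\begin{definition}[Staircase]
For a block $Q$, a grid $\Gamma$ and integers $w$ and $k$, the \emph{staircase} $S_k^Q(w,\Gamma)$ of \emph{level} $k$ is the set of minimal points of
\[ \{p\in\Gamma\cap Q : f_w^Q(p)<k\le f_w(p)\}. \]
We list its points by increasing rows, and hence by decreasing columns. Two consecutive points $(x',y')$ and $(x,y)$ form a \emph{step}. Measured in a grid $R\times C\supseteq\Gamma$, the step has \emph{height} $|R\cap[x',x)|$, \emph{width} $|C\cap[y,y')|$, and \emph{weight} $\log(1+\text{height})+\log(1+\text{width})$.
\end{definition}

\begin{lemma}\label{lem:weight}
Let $(w_i,\Gamma_i,\Gamma_i^+)$ be any family of triples such that $\Gamma_i\subseteq\Gamma_i^+$ are grids and no two of the grids $\Gamma_i^+$ share a row or a column. Measure the steps of $S_k^Q(w_i,\Gamma_i)$ in $\Gamma_i^+$. Their total weight, over all $i$, all levels $k$ and all blocks $Q$, is $\Oh(n^2/\log n)$.
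\end{lemma}
\begin{proof}
First fix $i$ and $k$. A point of $S_k^Q(w_i,\Gamma_i)$ is minimal in the whole set $\{p\in\Gamma_i: f_{w_i}(p)\ge k\}$, since a smaller point outside $Q$ would make its border value at least $k$. So the union of these staircases over all blocks is an antichain. Each step joins consecutive points of this antichain, because anything between them lies in the same block. Consequently, distinct steps end in distinct rows $x$ and have disjoint column intervals $[y,y')$.

Let $r\le s$ be a power of two, and take $L$ and $\mathcal P$ from Lemma \ref{lem:scale}. Every block lies inside a rectangle of $\mathcal P$. Fix such a rectangle $Z=(X_0,X_1]\times(Y_0,Y_1]$ and write $c=c(Z)$. We count the steps of width at least $r$ inside $Z$.

Consider such a step, from $(x',y')$ to $(x,y)$, with index $i$ and level $k$, and write $f=f_{w_i}$. The border values of both its points in their block are below $k$, so $f(x,Y_0)<k$ and $f(X_0,y')<k$. By Lemma \ref{lem:border} applied to $Z$, one of two cases holds.

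\textbf{Case 1: $k\le f(x,Y_0)+c$.} The row $x$ determines $i$, and then there are at most $c$ possible values of $k$. As $x$ and $k$ determine the step, there are at most $Lc$ such steps.

\textbf{Case 2: $k\le f(X_0,y)+c$.} For every column $z\in[y,y')$ of $\Gamma_i^+$, monotonicity gives
\[ f(X_0,z)<k\le f(X_0,z)+c. \]
Assign all these pairs $(z,k)$ to the step. Each step gets at least $r$ pairs. The column $z$ determines $i$, so no pair is assigned twice and each column appears in at most $c$ pairs. As $Z$ has $rL$ columns, there are again at most $Lc$ such steps.

Summing over $Z$, we find $\Oh\big((1+\log r)n^2/(r\log n)\big)$ steps of width at least $r$. Now $\log(1+\text{width})$ is at most the number of powers of two not exceeding the width, and $\sum_{j\ge0}(1+j)2^{-j}$ converges. So the widths contribute $\Oh(n^2/\log n)$ to the total weight. The heights are bounded in the same way, with $A$ and $B$ exchanged.
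\end{proof}

\section{The algorithm}\label{sec:algo}

\subsection{The idea}

The usual quadratic algorithm passes one number along each row and one along each column, and only takes maxima and adds $1$. Inside a square of polylogarithmic size these numbers can be renamed to have $\Oh(\log\log n)$ bits. One table lookup then handles a square of side $\Theta(\log n/\log\log n)$. This already gives $\Oh(n^2(\log\log n)^2/\log^2n)$ time, as shown in Appendix \ref{app:weak}.

To do better, we cut the alphabet into $\Oh(\lambda)$ intervals, where $\lambda\approx(\log\log n)^2$. Apart from single frequent symbols, each interval covers at most $n/\lambda$ rows and columns. Tabulation on all these small grids together is $\lambda$ times cheaper than on the full grid. The difficulty is that each interval needs the results of all the previous ones. We pass them on as staircases, along a binary tree of depth $\Oh(\log\lambda)$. By Lemma \ref{lem:weight}, each depth of the tree involves $\Oh(n^2/\log n)$ bits, that is, $\Oh(n^2/\log^2n)$ words.

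We fix four powers of two:
\[ \lambda=\Theta((\log\log n)^2),\qquad b=\Theta\left(\frac{\log n}{\log\log n}\right),\qquad s=\lambda^2b,\qquad M=\Theta(\log^3n). \]
The points are partitioned into $M\times M$ \emph{superblocks}, and these into $s\times s$ blocks. The parameter $b$ will be the side of a square handled by tabulation.

\subsection{Machines}

All uses of tabulation go through one tool. A \emph{short number} is a nonnegative integer below $\log^8n$, written with a fixed number $\Theta(\log\log n)$ of bits. A \emph{machine} is a deterministic automaton with $\Oh(1)$ one-way input and output tapes of bits, whose memory consists of $\Oh(b)$ short numbers. Each move reads or writes at most one bit and can be computed in polylogarithmic time. A machine may have some data hard-wired into it. The constants here are absolute, so we can choose $b$ small enough for the memory of all our machines to fit in $\frac1{10}\log n$ bits.

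\begin{lemma}\label{lem:machine}
A machine can be preprocessed in $\Oh(\sqrt n)$ time so that the following holds. Any halting run, from any given memory content, which reads and writes $N$ bits in total can be executed in $\Oh(1+N/\log n)$ time. This includes obtaining the final memory content.
\end{lemma}

The standard proof is in Appendix \ref{app:machine}. Note that moves which touch no tape are free. A \emph{list} is a packed sequence of $\Oh(s)$ short numbers. It has $\Oh(\lambda^2\log n)$ bits, so a machine scans it in $\Oh(\lambda^2)$ time.

\subsection{Bands and short numbers}\label{sec:short}

We cut the alphabet into intervals $(u,v]$, called \emph{bands}, greedily from the left. Each band is as long as possible subject to being a single symbol or having at most $n/\lambda$ occurrences in $A$ and $B$ together. A band with at most $n/\lambda$ occurrences is \emph{light}. The others, which are single symbols, are \emph{heavy}. Two consecutive bands have more than $n/\lambda$ occurrences, so there are $\Oh(\lambda)$ bands. Their endpoints, including $0$ and $2n$, are called \emph{thresholds}.

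Besides $f_w$ for all thresholds $w$, we use two more tables. If $(u,v]$ is the band of $A[x]$, let
\begin{align*}
h(x,y)&=\max\{\ell(x',y'):(x',y')\le(x,y),\ u<A[x']<A[x]\},\\
e(x,y)&=\max\{\ell(x',y):x'\le x\}.
\end{align*}
In rows of heavy bands $h$ is zero, and in columns of heavy bands we neither need nor maintain $e$. The definitions and Remark \ref{rem:basic} give the following recurrences. Here $[P]$ is $1$ if $P$ holds and $0$ otherwise.
\begin{equation}\label{eq:rec}
\begin{aligned}
\ell(x,y)&=[A[x]=B[y]]\cdot\big(1+\max\{f_u(x,y),\,h(x,y-1)\}\big),\\
e(x,y)&=\max\{e(x-1,y),\ \ell(x,y)\},\\
h(x,y)&=\max\{h(x,y-1),\ [u<B[y]<A[x]]\cdot e(x-1,y)\},\\
f_w(x,y)&=\max\{f_w(x-1,y),\ f_w(x,y-1),\ [A[x]\le w]\cdot\ell(x,y)\}.
\end{aligned}
\end{equation}
They are not circular, as $u<A[x]$.

The \emph{input} of a rectangle $(x_0,x_1]\times(y_0,y_1]$ consists of the values $h(x,y_0)$ and $f_w(x,y_0)$ for its rows $x$, and $e(x_0,y)$ and $f_w(x_0,y)$ for its columns $y$, with $w$ ranging over all thresholds. Its \emph{output} is defined in the same way, with $x_1,y_1$ in place of $x_0,y_0$. We process the superblocks in row-major order, and likewise the blocks within each superblock. Thus the input of each of them is zero or comes from earlier outputs, and the last output contains the answer.

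Before processing a superblock, we make all its numbers short. The symbols are replaced by their ranks among the symbols of its rows and columns. For the values, note that by \eqref{eq:rec} each value at $(x,y)$ is either $0$, or a value at $(x-1,y)$ or $(x,y-1)$ increased by at most $1$. Since $f_0=0$ is part of the input, all values in the superblock belong to
\[ U=\{z+d : z\text{ is an input value},\ 0\le d\le 2M\}. \]
We replace each element of $U$ by its \emph{label}, the number of smaller elements of $U$. The largest label is $K=\Oh(\lambda M^2)$, so labels are short. To compute them, sort the input values: the labels of consecutive values $z<z'$ differ by $\min\{z'-z,2M+1\}$. Output labels are decoded by binary search.

The labelling is increasing, fixes $0$, and maps consecutive integers of $U$ to consecutive integers. So it preserves all inequalities between values in the superblock or its input, and all identities between them built from maxima and adding $1$. Our correctness arguments use only such relations. Moreover, the level of a nonempty staircase is a value of $f_w$ in its block, by Remark \ref{rem:basic}. Hence the labelling only renumbers the staircases, and Lemma \ref{lem:weight} still applies. From now on we identify values with their labels.

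The inputs and outputs of blocks are kept as lists, with separate lists of $h$ and $e$ for each light band. For each side of a block we also prepare the list of its band numbers and, for each band, the list of its symbols. All this preparation, including the labelling and decoding, takes $\Oh(\lambda M\log M)$ time per superblock. The total is $o(n^2/\log^2n)$.

\subsection{Recursion over the alphabet}

Build a balanced binary tree whose leaves are the bands. It has $\Oh(\lambda)$ nodes and depth $\Oh(\log\lambda)$. We identify a node with the interval $G=(u,v]$ of symbols below it, and let $\Gamma_G$ be the grid of rows and columns whose symbols lie in $G$.

Fix a block $Q=(x_0,x_1]\times(y_0,y_1]$, and abbreviate $\bar f_w=f_w^Q$ and $S_k(w,G)=S_k^Q(w,\Gamma_G)$. We say that a set \emph{covers} a point $p$ if it contains a point $q\le p$. By the definition of a staircase, for $p\in\Gamma_G\cap Q$,
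\begin{equation}\label{eq:cover}
f_w(p)\ge k\iff\bar f_w(p)\ge k\ \text{ or }\ S_k(w,G)\text{ covers }p.
\end{equation}
Furthermore, for $G=(u,v]$ and \emph{every} $p\in Q$,
\begin{equation}\label{eq:update}
f_v(p)\ge k\iff f_u(p)\ge k\ \text{ or }\ \bar f_v(p)\ge k\ \text{ or }\ S_k(v,G)\text{ covers }p.
\end{equation}
Indeed, the last pair of a chain realizing $f_v(p)$ has a symbol at most $u$, or lies outside $Q$, or lies in $\Gamma_G\cap Q$. In the last case we apply \eqref{eq:cover} to it. The other direction is monotonicity.

\paragraph{Codes.}
In the \emph{coordinates of $G$}, a row or column of $\Gamma_G$ is denoted by its rank among those in $Q$. A \emph{code} stores, for some levels in increasing order, a nonempty sequence of points with nondecreasing rows and nonincreasing columns. Each sequence starts with a \emph{header} of three short numbers, which give the level and the first point. Every further point is given by its two coordinate differences. A difference $d$ is written in the Elias code \cite{Eli75}, with $\Theta(1+\log(1+d))$ bits. Flag bits mark the ends of the sequences and of the code. A machine can read and write codes point by point.

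We denote by $\code(w,G)$ the code of all nonempty staircases $S_k(w,G)$, in the coordinates of $G$. Their levels lie in $(f_w(x_0,y_0),f_w(x_1,y_1)]$, so there are at most $2s$ of them. The length of the code is therefore
\begin{equation}\label{eq:length}
\Oh(s\log\log n+\text{total weight of its steps}).
\end{equation}

\paragraph{Cleaning.}
Suppose that $S_k(w,G)\subseteq X_k\subseteq\Gamma_G\cap Q$ and that $f_w\ge k$ on $X_k$. Then $S_k(w,G)$ consists exactly of those minimal points of $X_k$ at which $\bar f_w<k$. A machine which generates the sets $X_k$ level by level, each in order of rows, can write $\code(w,G)$ as it goes. We call this \emph{cleaning}. To select the minimal points, it remembers the best point of the current row and the smallest column seen in earlier rows. To test $\bar f_w<k$, it needs the first row $x$ of $\Gamma_G$ in $Q$ with $f_w(x,y_0)\ge k$, and the first column $y$ with $f_w(x_0,y)\ge k$. It finds them by advancing through two nondecreasing lists as $k$ grows. These are input lists of the block restricted to $\Gamma_G$, which we obtain in $\Oh(\lambda^2)$ time using the band numbers.

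\begin{lemma}\label{lem:tree}
Let $G'=(u',v']$ be a child of $G$. We can perform the following operations:
\begin{enumerate}[a)]
\item \textsc{Restrict}: given $\code(u',G)$, find $\code(u',G')$;
\item \textsc{Extend}: given $\code(u',G)$ and $\code(v',G')$, find $\code(v',G)$.
\end{enumerate}
Each takes $\Oh(\lambda^2+N/\log n)$ time. Here $N$ is the total length of the given and resulting codes, with $\code(v',G')$ counted as if written in the coordinates of $G$.
\end{lemma}
\begin{proof}
a) Round each point of $S_k(u',G)$ up to the least point of $\Gamma_{G'}\cap Q$ that it covers, and drop it if there is none. Call the resulting set $X_k$. Clearly $f_{u'}\ge k$ on $X_k$. By \eqref{eq:cover}, a point $p\in S_k(u',G')$ is covered by $S_k(u',G)$, and hence by $X_k$. As $p$ is minimal, it belongs to $X_k$. So it suffices to clean the sets $X_k$.

The rounding is done in two passes, one for rows and one for columns. The first uses a machine into which we hard-wire the map from row ranks in $G$ to row ranks in $G'$, and the second is analogous. No difference grows in these passes, and the dropped points form a prefix or a suffix of their sequence. So the intermediate codes have length $\Oh(N)$.

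b) Let $X_k=S_k(u',G)\cup S_k(v',G')$. Again $f_{v'}\ge k$ on $X_k$. Take $p\in S_k(v',G)$, so that $\bar f_{u'}(p)\le\bar f_{v'}(p)<k$. By \eqref{eq:update} for $G'$, and then \eqref{eq:cover} for $f_{u'}$ and $G$, the set $X_k$ covers $p$. By minimality it contains $p$. We rewrite $\code(v',G')$ in the coordinates of $G$, using two hard-wired passes as before. Here no difference shrinks, so the intermediate code has length $\Oh(N)$. A third machine merges the two codes and cleans the result.
\end{proof}

Each hard-wired machine depends on the rows of $Q$ or on its columns, but never on both. So only $\Oh(\lambda n/s)$ machines are needed in the whole algorithm, and we preprocess them in $\Oh(n^{3/2})$ total time.

The block is processed by Algorithm \ref{alg:solve}. We call it at the root with the empty code, which is correct because $f_0=0$.

\begin{algorithm}[ht]
\caption{Computing $\code(v,G)$ from $X=\code(u,G)$, for $G=(u,v]$}\label{alg:solve}
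\begin{algorithmic}[1]
\Procedure{Solve}{$G,X$}
\If{$G$ is a band}
\State \Return \Call{Band}{$G,X$} \Comment{Section \ref{sec:band}}
\EndIf
\For{both children $G'=(u',v']$ of $G$, from left to right}
\State $Y\gets$ \Call{Restrict}{$X,G'$} \Comment{$Y=\code(u',G')$}
\State $Y\gets$ \Call{Solve}{$G',Y$} \Comment{$Y=\code(v',G')$}
\State $X\gets$ \Call{Extend}{$X,Y$} \Comment{$X=\code(v',G)$}
\EndFor
\State \Return $X$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The output lists of $h$ and $e$ will be produced by \textsc{Band}. The output lists of $f_w$ are computed for the bands $G=(u,v]$ in increasing order, starting from $f_0=0$. By \eqref{eq:update}, the first row $x$ of $Q$ with $f_v(x,y_1)\ge k$ is the smallest of those among the following rows that exist:
\begin{itemize}
\item the first row with $f_u(x,y_1)\ge k$, and the first row with $f_v(x,y_0)\ge k$;
\item the row $x_0+1$, if $f_v(x_0,y_1)\ge k$;
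\item the row of the first point of $S_k(v,G)$.
\end{itemize}
A machine with the rows of $G$ hard-wired finds this row for $k=1,2,\ldots$ and so writes the list $f_v(\cdot,y_1)$. The list $f_v(x_1,\cdot)$ is obtained symmetrically, from the last points of the staircases. This costs $\Oh(\lambda^2+|\code(v,G)|/\log n)$ time per band.

\subsection{Processing a band}\label{sec:band}

Let $G=(u,v]$ be a band, and let $N$ be the total length of $\code(u,G)$ and $\code(v,G)$. If $\Gamma_G\cap Q$ is empty, then both codes are empty and the lists of $h$ and $e$ pass through the block unchanged. Assume from now on that it is nonempty.

\begin{lemma}\label{lem:heavy}
For a heavy band, $\code(v,G)$ can be found from $\code(u,G)$ in $\Oh(\lambda^2+N/\log n)$ time.
\end{lemma}
\begin{proof}
Every point of $\Gamma_G$ is a $v$-pair, so $f_v=f_u+1$ on $\Gamma_G$. For $k\ge0$, let $X_{k+1}$ consist of $S_k(u,G)$ and the minimal points of $\{p\in\Gamma_G\cap Q:\bar f_u(p)\ge k\}$. There are at most two of the latter, and they can be read from the border lists as in cleaning. We have $f_v\ge k+1$ on $X_{k+1}$. By \eqref{eq:cover}, this set covers, and hence contains, every point of $S_{k+1}(v,G)$. One machine generates these sets and cleans them.
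\end{proof}

For a light band we partition $\Gamma_G\cap Q$ into \emph{tiles}, which are $b\times b$ squares in the coordinates of $G$, possibly smaller at the edges. Let $\tau$ be their number. The code lists its points by levels, so we first have to regroup them by tiles.

\begin{lemma}\label{lem:split}
The code $\code(w,G)$ can be split into separate codes for the individual tiles, of total length $\Oh(|\code(w,G)|)$. It can also be assembled from them. Both operations take $\Oh((\tau+|\code(w,G)|/\log n)\log\lambda)$ time.
\end{lemma}
\begin{proof}
Start with one square of side $s$ and repeatedly split all squares into quadrants. After $\log(s/b)=2\log\lambda$ rounds we reach the tiles. One square is split by a machine with four output tapes. For the reverse operation, a machine merges four codes by level and row. In each round at most $\tau$ squares meet the grid. It remains to show that in each round the codes have total length $\Oh(|\code(w,G)|)$.

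The squares cut a staircase into contiguous pieces, and the only new cost is a header of $\Oh(\log\log n)$ bits for each piece. Between the first point of any piece and the first point of the third piece after it, the staircase crosses at least three dividing lines. Two of them are parallel, so it travels at least $b$ rows or $b$ columns. Since $\sum_j\log(1+d_j)\ge\log(1+\sum_jd_j)$, the steps in between have weight at least $\log b=\Omega(\log\log n)$. Thus all new headers but a constant number are paid for by the steps, and the remaining ones by the original header of the staircase.
\end{proof}

\begin{lemma}\label{lem:light}
For a light band, $\code(v,G)$ and the output lists of $h$ and $e$ can be found from $\code(u,G)$ in $\Oh(\lambda^2+(\tau+N/\log n)\log\lambda)$ time.
\end{lemma}
\begin{proof}
We split $\code(u,G)$, process the tiles in row-major order, and assemble $\code(v,G)$.

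Fix a tile. Let $x^-$ be the last row of $\Gamma_G\cap Q$ before it, or $x_0$ if there is none. Define $y^-$ in the same way for columns. We load into the memory of a machine:
\begin{itemize}
\item the symbols of the rows and columns of the tile;
\item the values of $f_u$, $f_v$ and $h$ at $(x,y^-)$, for its rows $x$;
\item the values of $f_u$, $f_v$ and $e$ at $(x^-,y)$, for its columns $y$.
\end{itemize}
These are $\Oh(b)$ short numbers. They form a constant number of packed arrays, taken from the lists of the block restricted to $\Gamma_G$ or from earlier tiles, so loading takes constant time.

Let $E_k$ and $F_k$ be the sets of points of the tile with $f_u\ge k$ and with $f_v\ge k$, respectively. Let $D_k$ be the set of its matching pairs with $\ell\ge k$. By Remark \ref{rem:basic}, each of these sets is determined by its first point in every row, so it takes $\Oh(b)$ short numbers. For a point $p=(x,y)$ of the tile we have:
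\begin{enumerate}[(i)]
\item $p\in E_k$ if and only if $f_u(x,y^-)\ge k$, or $f_u(x^-,y)\ge k$, or the part of $S_k(u,G)$ in the tile covers $p$.
\item For $k\geq 1$, $p\in F_k$ if and only if $p\in E_k$, or $f_v(x,y^-)\ge k$, or $f_v(x^-,y)\ge k$, or $D_k$ covers $p$.
\item A matching pair $p$ is in $D_{k+1}$ if and only if $p\in E_k$, or $h(x,y^-)\ge k$, or $e(x^-,y')\ge k$ for a column $y'<y$ of the tile with $B[y']<A[x]$, or $q\prec p$ for some $q\in D_k$.
\end{enumerate}
Statement (i) follows from \eqref{eq:cover}. For the other two, note that a matching pair $q\le p$ with symbol in $G$ lies in a column at most $y^-$, or in a column of the tile and a row at most $x^-$, or in the tile. Applying this to the last pair of an optimal chain gives (ii). It also shows that $h(p)$ is the maximum of $h(x,y^-)$, of $e(x^-,y')$ over the columns $y'\le y$ of the tile with $B[y']<A[x]$, and of $\ell(q)$ over the matching pairs $q\le p$ of the tile with symbol smaller than $A[x]$. Together with $\ell(p)=1+\max\{f_u(p),h(p)\}$ for a matching pair $p$, this gives (iii).

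The machine starts with $D_0$, the set of all matching pairs of the tile, and goes through $k=0,1,\ldots,K$. At level $k$ it reads the tile's part of $S_k(u,G)$ and computes $E_k$, $F_k$ and $D_{k+1}$; the set $F_0$ is the whole tile. It then writes those minimal points $(x,y)$ of $F_k$ for which $f_v(x,y^-)<k$ and $f_v(x^-,y)<k$. These are exactly the points of $S_k(v,G)$ in the tile. Levels at which nothing is read or written cost no time.

Meanwhile, the machine keeps $\Oh(b)$ running maxima for the later tiles. The values of $f_u$ and $f_v$ in the last row and column are the largest $k$ for which the respective point is in $E_k$ or $F_k$. The value of $e$ at the end of column $y$ is the maximum of $e(x^-,y)$ and the largest $k$ for which $D_k$ meets this column. The values of $h$ in the last column follow from the sets $D_k$ by the formula for $h(p)$ above. Finally, $h$ in a row of $G$ changes only at columns of $G$, and $e$ in a column of $G$ only at rows of $G$. So the last tiles provide the output lists of the block.

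By Lemmas \ref{lem:machine} and \ref{lem:split}, the runs for all tiles take $\Oh(\tau+N/\log n)$ time. Adding the splitting, the assembling and the restriction of the lists gives the claimed bound.
\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
By Lemmas \ref{lem:tree}, \ref{lem:heavy} and \ref{lem:light}, the algorithm finds the correct output of every block, and hence $f_{2n}(n,n)$. The preprocessing of machines and superblocks takes $o(n^2/\log^2n)$ time. By \eqref{eq:length}, the remaining time consists of three parts. In the first two we use $\lambda b^2=\Theta(\log^2n)$.

\emph{Lists and headers.} They cost $\Oh(\lambda^2\log\lambda)$ per node and block. There are $\Oh(\lambda)$ nodes and $(n/s)^2$ blocks, which gives
\[ \Oh\left(\frac{n^2\lambda^3\log\lambda}{\lambda^4b^2}\right)=\Oh\left(\frac{n^2\log\lambda}{\log^2n}\right). \]

\emph{Tiles.} The rows of a light band fall into at most $n/(\lambda b)+n/s\le 2n/(\lambda b)$ rows of tiles, and the same holds for columns. So all light bands together have $\Oh(n^2/(\lambda b^2))=\Oh(n^2/\log^2n)$ tiles. Each costs $\Oh(\log\lambda)$.

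\emph{Steps.} Fix a depth of the tree. The grids of its nodes share no rows or columns. For an internal node $G=(u,v]$ with children $G_1=(u,w]$ and $G_2=(w,v]$, consider the five triples
\[ (u,\Gamma_G,\Gamma_G),\quad(w,\Gamma_G,\Gamma_G),\quad(v,\Gamma_G,\Gamma_G),\quad(w,\Gamma_{G_1},\Gamma_G),\quad(v,\Gamma_{G_2},\Gamma_G). \]
For a leaf, consider only the first and the third. As $G$ ranges over the nodes at this depth, each kind of triple forms a family satisfying Lemma \ref{lem:weight}. These families, over all depths, account for all the codes in Lemma \ref{lem:tree}. So the calls to \textsc{Restrict} and \textsc{Extend} involve steps of total weight $\Oh(n^2\log\lambda/\log n)$, and spend $\Oh(n^2\log\lambda/\log^2n)$ time on them.

Similarly, the triples $(u,\Gamma_G,\Gamma_G)$ for all bands $G=(u,v]$ form one family, and the triples $(v,\Gamma_G,\Gamma_G)$ form another. Their steps have total weight $\Oh(n^2/\log n)$. The calls to \textsc{Band} and the computation of output lists spend $\Oh(\log\lambda/\log n)$ time per unit of weight.

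All three parts are $\Oh(n^2\log\lambda/\log^2n)$, and $\log\lambda=\Oh(\log\log\log n)$.
\end{proof}

\section{Final remarks and open problems related to LCIS}

The algorithm can also report an optimal subsequence. We store the inputs of all superblocks and trace the recurrences \eqref{eq:rec} backwards from $f_{2n}(n,n)$. The trace visits $\Oh(n/M)$ superblocks, and each of them can be recomputed directly in $\Oh(\lambda M^2)$ time.

The number of significant pairs is now known up to a constant factor. The running time, however, still misses the Masek--Paterson bound $\Oh(n^2/\log^2n)$ by a factor of $\log\log\log n$, and we have not been able to remove it. The factor arises in two places: in the depth of the tree over the alphabet, and in the regrouping of staircases by tiles. Can LCIS be solved in $\Oh(n^2/\log^2n)$ time, or even faster?

The second question concerns LCWIS. There a chain may repeat a symbol, so Lemma \ref{lem:border} fails, and the number of significant pairs can be quadratic \cite{AG20}. Can the factor $(\log\log n)^2$ in Theorem \ref{thm:weak} below be reduced nevertheless?

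\begin{thebibliography}{99}

\bibitem{Agr21} A.~Agrawal. \emph{Faster Algorithms for the Longest Common Increasing Subsequence Problem}. Bachelor's thesis, University of Wroc{\l}aw, 2021.

\bibitem{AG20} A.~Agrawal and P.~Gawrychowski. A faster subquadratic algorithm for the longest common increasing subsequence problem. In \emph{ISAAC 2020}, LIPIcs 181, 4:1--4:12. arXiv:2003.13589.

\bibitem{BF08} P.~Bille and M.~Farach-Colton. Fast and compact regular expression matching. \emph{Theoretical Computer Science} 409(3):486--496, 2008.

\bibitem{Dur20} L.~Duraj. A sub-quadratic algorithm for the longest common increasing subsequence problem. In \emph{STACS 2020}, LIPIcs 154. arXiv:1902.06864.

\bibitem{DKP19} L.~Duraj, M.~K\"unnemann and A.~Polak. Tight conditional lower bounds for longest common increasing subsequence. \emph{Algorithmica} 81:3968--3992, 2019.

\bibitem{Eli75} P.~Elias. Universal codeword sets and representations of the integers. \emph{IEEE Transactions on Information Theory} 21(2):194--203, 1975.

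\bibitem{Gra16} S.~Grabowski. New tabulation and sparse dynamic programming based techniques for sequence similarity problems. \emph{Discrete Applied Mathematics} 212:96--103, 2016. arXiv:1312.2217.

\bibitem{MP80} W.~J.~Masek and M.~S.~Paterson. A faster algorithm computing string edit distances. \emph{Journal of Computer and System Sciences} 20(1):18--31, 1980.

\bibitem{MIT26} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{WF74} R.~A.~Wagner and M.~J.~Fischer. The string-to-string correction problem. \emph{Journal of the ACM} 21(1):168--173, 1974.

\bibitem{YHC05} I-H.~Yang, C.-P.~Huang and K.-M.~Chao. A fast algorithm for computing a longest common increasing subsequence. \emph{Information Processing Letters} 93(5):249--253, 2005.

\bibitem{ZWWW16} D.~Zhu, L.~Wang, T.~Wang and X.~Wang. A simple linear space algorithm for computing a longest common increasing subsequence. arXiv:1608.07002, 2016.

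\end{thebibliography}

\appendix

\section{Simulating a machine}\label{app:machine}

\begin{proof}[Proof of Lemma \ref{lem:machine}]
Let $d$ be the number of tapes and let $\beta=\lfloor\log n/(10d)\rfloor$. We build a table indexed by a memory content and by the next $\beta$ bits of each input tape. It has at most $n^{1/5}$ entries.

To fill an entry, we simulate the machine until it halts or has read and written $\beta$ bits in total. If it makes more than $n^{1/10}$ consecutive moves without touching a tape, then it is in a loop. Such an entry is never used by a halting run, and we abandon it. Otherwise we record the new memory content, the number of bits consumed from each input tape, and the bits written to each output tape. This takes $\Oh(1)$ words. The whole table is built in $n^{3/10}\log^{\Oh(1)}n=\Oh(\sqrt n)$ time.

A run is executed by repeated lookups, with the input tapes padded by zeros. Each lookup takes constant time, including the shifts needed to read and append the bits. Every lookup but the last accounts for $\beta=\Theta(\log n)$ of the $N$ bits.
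\end{proof}

\section{The weakly increasing variant}\label{app:weak}

\begin{theorem}\label{thm:weak}
The length of the LCWIS of two sequences of length at most $n$ can be found deterministically in $\Oh(n^2(\log\log n)^2/\log^2n)$ time.
\end{theorem}
\begin{proof}
In the definition of $\prec$, and hence of $\ell$, replace $A[x']<A[x]$ by $A[x']\le A[x]$. We use no bands, and put
\[ h(x,y)=\max\{\ell(x',y'):x'<x,\ y'\le y,\ A[x']\le A[x]\},\qquad e(x,y)=\max\{\ell(x',y):x'\le x\}. \]
The answer is $\max_ye(n,y)$. A matching pair has $\ell(x,y)=1+h(x,y-1)$, so
\begin{align*}
h(x,y)&=\max\{h(x,y-1),\ [B[y]\le A[x]]\cdot e(x-1,y)\},\\
e(x,y)&=\max\{e(x-1,y),\ [B[y]=A[x]]\cdot(1+h(x,y-1))\}.
\end{align*}
Each value at $(x,y)$ is again a value at $(x-1,y)$ or $(x,y-1)$ increased by at most $1$. So we can make the symbols and values of a superblock short as in Section \ref{sec:short}, with $0$ added to the input values, in $\Oh(M\log M)$ time. The output of a $b\times b$ square is then a function of $4b$ short numbers: $2b$ symbols and $2b$ input values. It is found by one lookup in a table which can be built in $o(n)$ time. The total time is $\Oh(n^2/b^2+n^2\log M/M)$, as claimed.
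\end{proof}

With $B[y]<A[x]$ in the recurrence for $h$, the same algorithm solves LCIS.

\end{document}
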